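# Single-Server PIR in the Shuffle Model with Polylogarithmic Cost and Negligible Statistical Error

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a single-server private information retrieval (PIR) protocol in the shuffle model with polylogarithmic communication and computation per client. For a database of $n$ bits and any constant $\gamma>0$, its statistical error is negligible once $n^{1+\gamma}$ clients take part. With polynomially many clients, the best previous unconditional protocol had cost $O(n^\gamma)$ and inverse-polynomial error, and negligible error was left open (Ishai, Kelkar, Lee and Ma, 2024). We also determine the optimal communication for every number of clients up to a factor $n^{o(1)}$. For sufficiently many clients, we determine the optimal number of messages up to a constant factor. Our main tool is a blanket of uniformly random items, whose length we fix as Kerschbaum, Lee and Wu (2025) do for sparse histograms. We show that such a blanket turns a $t$-private multi-server scheme into a single-server protocol whose error decays exponentially in $t$.

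## 1 Introduction

Private information retrieval [CGKS98] lets a client read a bit $x_i$ of a remote database $x\in\{0,1\}^n$ without disclosing $i$. With one computationally unbounded server, this requires $\Omega(n)$ bits of communication. There are three main ways around this bound.

*Replication.* The client can split its request among several servers that hold copies of $x$. Privacy is then unconditional, but it fails if too many servers collude.

*Hardness Assumptions.* One server suffices if it is computationally bounded [KO97]. Under Ring-LWE, even its work per query can be made polylogarithmic after preprocessing [LMW23].

*Anonymous Clients.* In the *shuffle model*, many clients reach one server through a channel that hides who sent which message. Ishai, Kushilevitz, Ostrovsky and Sahai [IKOS06] proposed PIR in this model. Their efficient protocol assumes that reconstructing noisy low-degree curves is hard.

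**The Inverse-Polynomial Error Barrier.** Ishai, Kelkar, Lee and Ma [IKLM24] showed that anonymity alone is enough. For every constant $\gamma>0$, their protocol costs $O(n^\gamma)$ per client and has statistical error $1/\mathrm{poly}(n)$ with $\mathrm{poly}(n)$ clients. The usual cryptographic standard is *negligible* error, meaning $n^{-\omega(1)}$, and their guarantee reaches it only with superpolynomially many clients. They left the following open.

> ***Research Question:*** *Can a single-server shuffle PIR protocol have negligible statistical error with polynomially many clients? Can it do so with polylogarithmic communication?*

### 1.1 Our Contributions

We answer both parts affirmatively, and we prove two optimality results.

**Retrieval Protocol.** As in [IKLM24], there is one round, and the clients keep no state and share no randomness.

**Theorem 1.1 (Informal version of Theorem 4.1(a)).** *For every constant $\gamma>0$, there is a perfectly correct single-server shuffle PIR protocol with statistical error $n^{-\log n}$ whenever at least $n^{1+\gamma}$ honest clients take part. The server prepares a table of at most $n^{1+\gamma}$ entries. After that, communication, client time and server time are all $\mathrm{polylog}(n)$ per client.*

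| Result | Clients | Statistical error | Communication per client |
|---|---|---|---|
| [IKLM24] | $\mathrm{poly}(n)$ | $1/\mathrm{poly}(n)$ | $O(n^\gamma)$ |
| **Theorem 4.1(a)** | $n^{1+\gamma}$ | $n^{-\log n}$ | $(\log n)^{O(1/\gamma)}$ |
| **Theorem 4.1(b)** | any $C$ | $n^{-\log n}$ | $(1+n/C)\cdot n^{o(1)}$ |
| **Theorem 4.1(c)** | $n^{O(1/\gamma)}$ | $n^{-\Omega(\log\log n)}$ | $O(\log^{2+\gamma}n)$ |
| Lower bound (Theorem D.1) | any $C$ | at most $1/8$ | $\Omega(1+n/C)$ |

*Table 1. Unconditionally secure single-server PIR in the shuffle model.*

**Optimal Trade-offs.** The clients must download $\Omega(n)$ bits in total. We nearly meet this standard bound for every population size.

**Theorem 1.2 (Informal version of Theorems 4.1(b) and D.1).** *For every $C$, the least communication per client that achieves error $n^{-\log n}$ with $C$ clients is $1+n/C$, up to a factor $n^{o(1)}$.*

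We also identify how many anonymous messages a given security level requires.

**Theorem 1.3 (Informal version of Theorems C.1 and D.1).** *Let $C\ge n^4$ be polynomial in $n$, and let $1\le\kappa\le\sqrt n$. Among protocols with error $2^{-\kappa}$ in which a client downloads fewer than $n/25$ bits, the least number of messages per client is $\Theta(1+\kappa/\log n)$. The upper bound holds with answers of $O(n^\gamma)$ bits.*

In this regime, negligible error is therefore achievable with any unbounded number of messages, and with no constant number.

**Technical Overview.** We start from a $k$-server scheme in which any $t$ of the $k$ queries reveal nothing about the index. Each client labels its queries by server, pads them to a fixed length with uniformly random items, and sends everything to the one server.

Suppose that each label has $Q$ possible queries and about $N$ padding items in total. We write down the likelihood of the server's view exactly and expand it into orthogonal terms, one for each set of labels. Terms with at most $t$ labels do not depend on the index. A term with $j$ labels has squared norm $O((Q/N)^j)$. Changing one client's index therefore moves the view by at most $(kQ/N)^{(t+1)/2}$. Reed–Muller schemes allow $Q\le n^{1+\gamma}$ with polylogarithmic $k$ and $t$, which gives Theorem 1.1.

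*Comparison to Prior Work.* Mixing points of a random curve with random points is the design of [IKOS06], and dummy queries also appear in [IKLM24]. From Kerschbaum, Lee and Wu [KLW25] we take the choice of padding to a fixed length. The effect of one real item is an explicit likelihood ratio. The new step is to show that these ratios cancel up to order $t$, which makes a hardness assumption unnecessary.

**Organization.** Section 2 defines the model, and Section 3 recalls multi-server schemes. Section 4 presents and analyzes the protocol, with supporting proofs in Appendices A and B. Appendix C minimizes the number of messages, Appendix D proves the lower bounds, and Appendix E discusses related work.

## 2 Problem Description

**Notation.** We write $[n]=\{1,\dots,n\}$, and logarithms are in base 2. Total variation distance is denoted by $\mathrm{TV}$. It does not increase under a common randomized map, and it is subadditive over product distributions. Hidden constant factors may depend on $\gamma$.

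**Computational Model.** Running times refer to a RAM with $\Theta(\log n)$-bit words and unbiased random bits. The adversary is computationally unbounded.

### 2.1 PIR in the Shuffle Model

The server holds $x\in\{0,1\}^n$, and each client holds an index in $[n]$. A protocol has three steps.

1. Each client uses its index and private coins to produce a list of messages from a finite set.
2. The server receives all messages in a uniformly random order. For an index vector $I$, we call this list $\mathrm{View}(I)$.
3. The server answers each message with a bit string whose length is determined by the message. Each client receives the answer to each of its own messages and outputs a bit.

The *download* is the largest possible total length of one client's answers. In our protocols, an answer depends only on $x$ and the message. The lower bounds also allow it to depend on the whole view and on the server's coins.

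**Privacy Guarantee.** We use the notion of [IKLM24], which lets all indices change at once.

**Definition 2.1.** A protocol is *$(C,\delta)$-secure* if, for all $C'\ge C$ and all $I,I'\in[n]^{C'}$,
$$\mathrm{TV}\big(\mathrm{View}(I),\mathrm{View}(I')\big)\le\delta .$$

Here $C$ counts honest clients. They send their messages before receiving anything, so whatever the server sees together with additional corrupted clients is a randomized function of the honest view.

**Utility Guarantee.** We require that, for all $x$ and $I$, a client with index $i$ outputs $x_i$ with probability at least $3/4$. A protocol is *perfectly correct* if this probability is 1.

## 3 Preliminaries

### 3.1 Multi-Server Schemes

**Definition 3.1.** A *$(k,t,Q)$-scheme* consists of a set $\mathcal Y$ of size $Q$, distributions $P_1,\dots,P_n$ on $\mathcal Y^k$, and answer functions $\mathrm{Ans}_1,\dots,\mathrm{Ans}_k$, with two properties.

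- A client that samples $(y_1,\dots,y_k)\sim P_i$ can always recover $x_i$ from its coins and the values $\mathrm{Ans}_a(x,y_a)$ for $a\in[k]$.
- For every $S\subseteq[k]$ with $|S|\le t$, the marginal of $P_i$ on $S$ does not depend on $i$.

### 3.2 The Reed–Muller Scheme

The next construction is classical. Appendix A recalls its proof.

**Proposition 3.2 ([BF90, CGKS98]).** *Let $t,m\ge1$ and $h\ge2$ be integers with $h^m\ge n$. Put $k=tm(h-1)+1$, and let $q$ be the power of two in $(k,2k]$. There is a $(k,t,q^m)$-scheme with client time $\mathrm{poly}(k)$. Every answer is one entry of a table of $q^m$ elements of $\mathbb F_q$, and the table can be computed from $x$ in time $q^m\cdot\mathrm{poly}(k)$.*

## 4 Shuffle PIR from an Item Blanket

Our main result covers three parameter regimes.

**Theorem 4.1 (Shuffle PIR).** *Fix $\gamma\in(0,1]$. Let $n\ge4$ and $\kappa\ge\log n$ be integers. There are perfectly correct protocols with the following guarantees. The cost of a protocol bounds its communication, client time and server time per client, after preprocessing.*

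- **(a)** *$(\lceil n^{1+\gamma}\rceil,2^{-\kappa})$-security at cost $\kappa^{O(1/\gamma)}$, using a table of at most $n^{1+\gamma}$ entries of $O(\log n)$ bits.*
- **(b)** *For any given $C\ge1$, $(C,2^{-\kappa})$-security at cost $(1+n/C)\cdot2^{O(\sqrt{\log n\,\log\kappa})}$.*
- **(c)** *For large $n$, $(n^{O(1/\gamma)},\,n^{-\Omega(\log\log n)})$-security with $O(\log^{2+\gamma}n)$ bits of communication per client.*

All three follow from one transformation.

**Theorem 4.2 (Blanket Compiler).** *Given a $(k,t,Q)$-scheme with $t\ge1$ and an integer $b\ge1$, Algorithm 1 has the following properties.*

- ***Privacy Guarantee:*** *For every $C\ge1$, it is $(C,\delta)$-secure with*
$$\delta=C\left(\frac{kQ}{bC}\right)^{(t+1)/2}.$$
- ***Utility Guarantee:*** *It is perfectly correct.*
- ***Cost:*** *Each client sends exactly $(b+1)k$ messages from $[k]\times\mathcal Y$. The server evaluates one answer function per message.*

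**Remark.** Taking $\kappa=\lceil\log^2n\rceil$ in Theorem 4.1 gives Theorem 1.1 and the upper bound in Theorem 1.2.

**Roadmap.** Section 4.1 motivates the protocol. Section 4.2 proves Theorem 4.2, and Section 4.3 derives Theorem 4.1.

### 4.1 Overview of the Protocol

**Obstacles to Negligible Error.** Shuffling the labeled queries of a multi-server scheme is not enough. In the Reed–Muller scheme, the point that encodes a client's index is a fixed linear combination of its queries. The server could therefore compute the sum of all clients' points.

Uniform padding destroys this invariant, but it hides an individual item only weakly. Placing one fixed item in a list of $N\ge Q$ uniform items changes the distribution of the list by about $\sqrt{Q/N}$. An argument that hides the real queries one at a time cannot give negligible error with polynomial $N$.

**Rethinking the Blanket.** In [KLW25], a selected set is padded to a target size with uniform items. Forcing one item into the set multiplies the probability of any outcome by at most the domain size divided by the blanket size. This factor is harmless there, because the item is forced only rarely.

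A PIR client must always send its real items, so rarity is unavailable. We use cancellation in its place. The likelihood ratio of $k$ planted items is a product of $k$ one-item ratios. After averaging over the client's coins, the part of this product of degree at most $t$ is the same for every index.

> **Algorithm 1: Blanket PIR**
>
> **Parameters:** a $(k,t,Q)$-scheme and a blanket size $b$.
>
> **Client with index $i$**
> 1. Sample $(y_1,\dots,y_k)\sim P_i$.
> 2. For each $a\in[k]$, pad $y_a$ to a list of length $b+1$ with $b$ independent uniform items of $\mathcal Y$.
> 3. For each $a$ and each entry $y$ of the $a$-th list, send $(a,y)$.
>
> **Server**
>
> 4. Answer each message $(a,y)$ with $\mathrm{Ans}_a(x,y)$.
>
> **Client**
>
> 5. Discard the answers to the padding, and recover $x_i$ from the other $k$ answers.

Unlike the blanket of [KLW25], ours is sampled with replacement. The padding of uncoordinated clients then merges into one large blanket.

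**Further Discussion and Open Questions.** We do not know whether $n\cdot\mathrm{polylog}(n)$ clients suffice for polylogarithmic communication. Proposition D.4 shows that a perfectly correct protocol of this kind would yield locally decodable codes with near-linear length and polylogarithmic locality. We know of no such codes. We have also made no attempt to optimize the exponents in Theorem 4.1(a).

### 4.2 Proof of Theorem 4.2

#### 4.2.1 Privacy Guarantee

For a distribution $P$ on $\mathcal Y^k$, define a distribution $\mathrm{Mix}_N(P)$ on $k$ lists of length $N$ as follows. Draw $(y_1,\dots,y_k)\sim P$. Independently for each $a$, put $y_a$ at a uniform position of list $a$, and fill the other positions with independent uniform items.

**Lemma 4.3 (Blanket Lemma).** *If $P$ and $P'$ have the same marginal on every set of at most $t$ coordinates, then*
$$\mathrm{TV}\big(\mathrm{Mix}_N(P),\mathrm{Mix}_N(P')\big)\le(kQ/N)^{(t+1)/2}.$$

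Informally, a distinguisher must correlate at least $t+1$ lists, and each list weakens the signal by a factor $\sqrt{Q/N}$. The proof is in Appendix B.

Fix $C'\ge C$. First suppose that $I,I'\in[n]^{C'}$ differ only at client $c$, whose index is $i$ in $I$ and $i'$ in $I'$. For each label $a$, collect the $bC'$ padding items of all clients together with the real item of client $c$, and order them uniformly. With $N=bC'+1$, these lists have distribution $\mathrm{Mix}_N(P_i)$ under $I$ and $\mathrm{Mix}_N(P_{i'})$ under $I'$.

The view is obtained from the lists by attaching labels, adding the other clients' real messages, and permuting. The added messages are independent of the lists and have the same distribution in both cases. Lemma 4.3 thus gives
$$\mathrm{TV}\big(\mathrm{View}(I),\mathrm{View}(I')\big)\le\left(\frac{kQ}{bC'}\right)^{(t+1)/2}.$$

For arbitrary $I$ and $I'$, change one index at a time. The triangle inequality multiplies the bound by $C'$. Since $t\ge1$, the result is nonincreasing in $C'$, so it is at most $\delta$.

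#### 4.2.2 Utility Guarantee

A client knows which of its messages are real. It receives exactly the answers that the $k$ servers would have given to them, so it recovers $x_i$.

#### 4.2.3 Cost

Each client sends $b+1$ messages for each of the $k$ labels, and Step 4 treats every message separately. ∎

### 4.3 Proof of Theorem 4.1

For parts (a) and (b), set $t=5\kappa$ and $\Lambda=20\kappa^2$. Consider any integer $m\ge1$ with $\Lambda^m\le n$, so that $m\le\log n\le\kappa$. Apply Proposition 3.2 with $h=\lceil n^{1/m}\rceil\le2n^{1/m}$. Then
$$k\le tmh\le\tfrac12\Lambda n^{1/m},\qquad Q\le(2k)^m\le\Lambda^mn,\qquad kQ\le\tfrac12n^4 .$$

Given $C$, run Algorithm 1 with $b=\lceil4kQ/C\rceil$. By Theorem 4.2, the error is at most
$$\frac{kQ}{b}\left(\frac{kQ}{bC}\right)^{(t-1)/2}\le kQ\cdot2^{1-t}\le n^4\,2^{-5\kappa}\le2^{-\kappa}.$$
The number of messages per client is
$$(b+1)k\le2k+\frac{4k^2Q}{C}\le\Lambda^2n^{2/m}\left(1+\frac{\Lambda^mn}{C}\right).\tag{1}$$

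Messages and answers have $O(\log n)$ bits, and each answer takes one table lookup. A client spends $\mathrm{poly}(k)$ time on its real queries and $O(\log n)$ time on each padding item. It remains to choose $m$.

**Part (a).** Let $m=\lfloor\gamma\log n/\log\Lambda\rfloor$. If $m=0$, then $n<\Lambda^{1/\gamma}$, and each client can download the whole database.

Otherwise $\Lambda^m\le n^\gamma$, so $Q\le n^{1+\gamma}$. Also $m\ge\gamma\log n/(2\log\Lambda)$, so $n^{1/m}\le\Lambda^{2/\gamma}$. With $C=\lceil n^{1+\gamma}\rceil$, the bound (1) is at most $2\Lambda^{2+4/\gamma}=\kappa^{O(1/\gamma)}$.

**Part (b).** Let $\sigma=\sqrt{\log n\,\log\Lambda}$. If $\Lambda>n$, then $n<2^\sigma$, and downloading the database suffices.

Otherwise let $m=\lfloor\sqrt{\log n/\log\Lambda}\rfloor\ge1$. Then $\Lambda\le\Lambda^m\le2^\sigma\le n$ and $n^{1/m}\le2^{2\sigma}$. Hence $k\le2^{3\sigma}$, and (1) is at most $2^{7\sigma}(1+n/C)$.

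**Part (c).** Apply Proposition 3.2 with
$$t=\lceil\log\log n\rceil,\qquad h=\lceil\log^\gamma n\rceil,\qquad m=\lceil\log n/\log h\rceil .$$
Then $k\le tmh=O(\log^{1+\gamma}n)$ and $n\le kQ\le(2k)^{m+1}=n^{O(1/\gamma)}$.

Take $b=1$ and $C=(kQ)^2$. The error in Theorem 4.2 is $C^{-(t-3)/4}=n^{-\Omega(\log\log n)}$. A client sends $2k$ messages, and every message and answer has $O(\log n)$ bits. ∎

## A Additional Preliminaries

### A.1 The Reed–Muller Scheme

*Proof of Proposition 3.2.* Since $h\le k<q$, we can fix a set $H\subseteq\mathbb F_q$ of size $h$ and distinct nonzero elements $\alpha_1,\dots,\alpha_k\in\mathbb F_q$. Encode $i$ as a point $z_i\in H^m$ using the base-$h$ digits of $i-1$. Let $f$ be the polynomial of degree less than $h$ in each variable that satisfies $f(z_i)=x_i$ and vanishes on the rest of $H^m$. The table lists $f$ on $\mathbb F_q^m$. Interpolating one coordinate at a time computes it within the stated time.

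The client picks a uniform polynomial map $\varphi:\mathbb F_q\to\mathbb F_q^m$ of degree at most $t$ with $\varphi(0)=z_i$. Its queries are $y_a=\varphi(\alpha_a)$, and any $t$ of them are independent and uniform.

The answers $f(y_a)$ are $k$ values of $f\circ\varphi$, whose degree is at most $tm(h-1)=k-1$. Interpolation yields $f(\varphi(0))=x_i$. ∎

### A.2 Function Fields

The next two facts are used only in Appendix C. For a divisor $G$, we write $\mathcal L(G)$ for its Riemann–Roch space.

**Fact A.1 (Riemann–Roch; see [Sti09]).** *In a function field of genus $g$, $\dim\mathcal L(G)=\deg G+1-g$ if $\deg G\ge2g-1$, and $\mathcal L(G)=\{0\}$ if $\deg G<0$.*

**Fact A.2 ([GS96]).** *For every prime power $r$ and every $j\ge1$, there is a function field over $\mathbb F_{r^2}$ with genus at most $r^j$ and at least $(r-1)r^j$ rational places.*

## B Proofs for Section 4

*Proof of Lemma 4.3.* Put $\theta=kQ/N$. We may assume $\theta\le1$, since the claim is trivial otherwise. All expectations below are over $k$ independent uniform lists in $\mathcal Y^N$.

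*Step 1: The likelihood ratio.* Let $c_a(y)$ be the number of occurrences of $y$ in list $a$, and define
$$Z_a(y)=\frac QN\,c_a(y)-1 .$$
If $y$ is planted in list $a$, a given outcome for that list has probability $\frac{c_a(y)}N\,Q^{-(N-1)}$. This is $1+Z_a(y)$ times its uniform probability. The density of $\mathrm{Mix}_N(P)$ relative to the uniform distribution is therefore
$$L_P=\sum_{y\in\mathcal Y^k}P(y)\prod_{a=1}^k\big(1+Z_a(y_a)\big).$$

For $S\subseteq[k]$, let $\Delta_S=P_S-P'_S$ be the difference of the marginals on $S$. Expanding the product gives
$$L_P-L_{P'}=\sum_{S\subseteq[k]}F_S,\qquad F_S=\sum_{y\in\mathcal Y^S}\Delta_S(y)\prod_{a\in S}Z_a(y_a).$$
By hypothesis, $F_S=0$ whenever $|S|\le t$.

*Step 2: Orthogonality.* The counts in each list are multinomial, so
$$\mathbb E[Z_a(y)]=0,\qquad\mathbb E[Z_a(y)Z_a(y')]=\frac QN\left(\mathbf 1[y=y']-\frac1Q\right).\tag{2}$$
If $S\ne S'$, some label lies in exactly one of the two sets. Its list is independent of the others and contributes a single mean-zero factor to every term of $F_SF_{S'}$. Thus $\mathbb E[F_SF_{S'}]=0$.

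*Step 3: The size of one term.* The covariance matrix in (2) is $(Q/N)\,\Pi$, where $\Pi$ is the orthogonal projection of $\mathbb R^{\mathcal Y}$ onto the vectors with sum zero. By independence of the lists,
$$\mathbb E[F_S^2]=(Q/N)^{|S|}\,\big\langle\Delta_S,\Pi^{\otimes S}\Delta_S\big\rangle\le(Q/N)^{|S|}\,\|\Delta_S\|_2^2\le2\,(Q/N)^{|S|}.$$
The last inequality holds because $P_S$ and $P'_S$ are probability vectors, so $\|\Delta_S\|_2^2\le\|P_S\|_2^2+\|P'_S\|_2^2\le2$.

*Step 4: Summation.* Combining the three steps,
$$\mathbb E\big[(L_P-L_{P'})^2\big]\le2\sum_{j>t}\binom kj\left(\frac QN\right)^j\le2\sum_{j>t}\frac{\theta^j}{j!}\le2(e-1)\,\theta^{t+1}\le4\,\theta^{t+1}.$$
The total variation distance equals $\frac12\mathbb E|L_P-L_{P'}|$. By Cauchy–Schwarz, it is at most $\theta^{(t+1)/2}$. ∎

## C A Protocol with the Optimal Number of Messages

**Theorem C.1.** *Fix $\gamma\in(0,1/2)$. Suppose that $w=\min\{n,\lfloor C^{1/4}\rfloor\}$ is sufficiently large in terms of $\gamma$, and let $1\le\kappa\le\sqrt w$. There is a perfectly correct $(C,2^{-\kappa})$-secure protocol with $O(1+\kappa/\log C)$ messages per client. Each message has $O(\log w)$ bits, each answer has $O(n/w^{1-\gamma})$ bits, and the download is less than $n/25$.*

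We need a scheme with $k=O(t)$ and a query space of polynomial size. Answering with derivatives reduces $k$, as in [WY07, KSY14]. Working on a curve with many rational points keeps the field size constant, as in [CC06, CXY20].

**Lemma C.2.** *Let $h\ge256$ be a power of two, and let $r=4h$. For all integers $t\ge1$ and $w\ge2$, there is a $(k,t,Q)$-scheme for $w$-bit databases with $k\le r^2t$ and $Q\le(hw)^{5/2}$. Each answer consists of at most $4w^{2/\log h}$ elements of $\mathbb F_{r^2}$.*

*Proof.* Put $q=r^2$, $m=\lceil\log w/\log h\rceil$ and $D=m(h-1)$. As in Appendix A.1, encode the database by a polynomial $f$ over $\mathbb F_q$ in $m$ variables, of total degree at most $D$, with $f(z_i)=x_i$. The query space is $\mathbb F_q^m$. Since $q=16h^2\le h^{5/2}$ and $h^m\le hw$, we have $Q\le(hw)^{5/2}$.

Let $j\ge1$ be least with $r^j\ge t$, and put $k=3hr^j$. Then $r^j\le rt$, so $k\le r^2t$. The function field of Fact A.2 has genus $g\le r^j$ and at least $k+(h-1)r^j\ge k+2$ rational places. Choose distinct rational places $R_\infty,R_0,R_1,\dots,R_k$, and let $G=(t+2g)R_\infty$.

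*Queries.* By Fact A.1, $\mathcal L(G)$ has dimension $t+g+1$. The functions in it that vanish at $t+1$ given places among $R_0,\dots,R_k$ form a subspace of dimension $g$. Evaluation at any $t+1$ of these places therefore maps $\mathcal L(G)$ onto $\mathbb F_q^{t+1}$.

The client samples $\varphi\in\mathcal L(G)^m$ uniformly subject to $\varphi(R_0)=z_i$, and sets $y_a=\varphi(R_a)$. By this surjectivity, any $t$ queries are independent and uniform.

*Answers.* The answer to $y_a$ is the polynomial $T_a(W)$ formed by the terms of $f(y_a+W)$ of total degree less than $m$. It has $\binom{2m-1}m\le4^m\le4w^{2/\log h}$ coefficients.

*Reconstruction.* Let $\psi=f(\varphi)\in\mathcal L(DG)$. Every coordinate of $\varphi-y_a$ vanishes at $R_a$. Hence $\psi-T_a(\varphi-y_a)$ vanishes to order at least $m$ at $R_a$, for each $a\in[k]$.

The client knows every $T_a(\varphi-y_a)$, and these $k$ conditions determine $\psi$ within $\mathcal L(DG)$. Indeed, the difference of two solutions lies in $\mathcal L\big(DG-m\sum_{a=1}^kR_a\big)$, and this divisor has degree
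$$m\big((h-1)(t+2g)-k\big)\le m\big(3(h-1)r^j-3hr^j\big)<0 .$$
The client outputs $\psi(R_0)=f(z_i)=x_i$. ∎

*Proof of Theorem C.1.* Apply Lemma C.2 with
$$\log h=\max\{8,\lceil2/\gamma\rceil\},\qquad t=10\lceil1+\kappa/\log C\rceil\le30\sqrt w .$$
Arrange the database in $\lceil n/w\rceil$ rows of $w$ bits. The client queries the column containing its index, and the server answers each query for every row. This is a $(k,t,Q)$-scheme for $n$ bits, with answers of $O(n/w^{1-\gamma})$ bits.

We have $kQ=O(w^3)=O(C^{3/4})$, so $kQ\le C^{4/5}$ for large $w$. Theorem 4.2 with $b=1$ gives error at most $C^{1-(t+1)/10}\le2^{-\kappa}$, using $2k=O(t)$ messages of $O(\log w)$ bits. The download is $O(n/w^{1/2-\gamma})$, which is less than $n/25$ for large $w$. ∎

## D Impossibility Results

**Theorem D.1.** *Consider a $(C,\delta)$-secure protocol with download $\ell$ and at most $K\ge1$ messages per client.*

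1. *If $\delta\le1/8$, then $\ell\ge n/(25C)$.*
2. *If $\ell<n/25$, then $\delta>\frac18(eCK)^{-K}$.*

**Remark.** Part 1 is the standard single-server bound, included for completeness. Part 2 matches Theorem C.1. To see this, let $\delta=2^{-\kappa}$ with $\kappa\le C$ and $C\ge2$. Either $K\ge\kappa$, or else $K\le C$ and Part 2 gives $K>(\kappa-3)/\log(eC^2)$. In both cases $K=\Omega(1+\kappa/\log C)$.

The proof uses two lemmas. The first is the usual entropy argument.

**Lemma D.2.** *A requester with index $i$ sends $V\sim\mu_i$. A responder uses $x$, $V$ and independent coins to compute a reply $A$, whose length is determined by $V$ and is at most $L$. Suppose that the requester recovers $x_i$ with probability at least $3/4$ for all $x$ and $i$, and that $\mathrm{TV}(\mu_i,\mu_1)\le1/8$ for all $i$. Then $L\ge n/25$.*

*Proof.* Let $X$ be a uniform database. To guess $X_i$ from $(V,A)$, sample the coins of a requester with index $i$ conditioned on its sending $V$, and apply its output rule. If $\mu_i(V)=0$, guess arbitrarily.

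Given $V$, the true coins are independent of $(X,A)$. The guess therefore succeeds with probability at least $3/4$ when $V\sim\mu_i$, and hence with probability at least $5/8$ when $V\sim\mu_1$.

Take $V\sim\mu_1$, and write $H_2$ for the binary entropy function. Fano's inequality gives
$$L\ge I(X;A\mid V)\ge n-\sum_{i=1}^nH(X_i\mid V,A)\ge\big(1-H_2(3/8)\big)\,n\ge n/25 .\qquad∎$$

The second lemma shows that small sets of one client's messages must be almost independent of its index. An approximate form of the $t$-privacy used by our compiler is thus necessary. The idea of examining low-order marginals comes from the aggregation lower bound of [GMPV20].

Pad every client's list to length $K$ with a symbol $\bot$ whose answer is empty. The padded view is a randomized function of the original view, so security is preserved. Let $\mu_{i,s}$ be the distribution of the first $s$ messages of a client with index $i$, after its padded list is put in uniformly random order.

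**Lemma D.3.** *For all $i,i'\in[n]$ and $1\le s\le K$, we have $\mathrm{TV}(\mu_{i,s},\mu_{i',s})\le\delta\,(eCs)^s$.*

*Proof.* Write $d_s=\mathrm{TV}(\mu_{i,s},\mu_{i',s})$. Let $\nu_i$ be the distribution of the first $s$ entries of the padded view when all $C$ clients hold $i$. Security gives $\mathrm{TV}(\nu_i,\nu_{i'})\le\delta$.

Let $\pi$ be the partition of these $s$ positions by sender. Its distribution does not depend on $i$. Since the clients are independent,
$$\nu_i=\sum_\pi\Pr[\pi]\bigotimes_{B\in\pi}\mu_{i,|B|}.\tag{3}$$

Let $p_j$ be the probability that $j$ given positions have the same sender, and let $(K)_j$ denote the falling factorial. Since $(K)_j\ge(K!)^{j/K}\ge(K/e)^j$,
$$p_j=\frac{C\,(K)_j}{(CK)_j}\ge(eC)^{-j}.$$

Subtract the two instances of (3) for $i$ and $i'$, and isolate the partition with one block. The triangle inequality and subadditivity over products give
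$$p_sd_s\le\delta+\sum_{\pi\ne\{[s]\}}\Pr[\pi]\sum_{B\in\pi}d_{|B|}\le\delta+\sum_{j=1}^{s-1}\binom sj\,p_jd_j .$$
The second inequality holds because a given set of $j$ positions is a block with probability at most $p_j$.

Induction on $s$ now yields $p_sd_s\le\delta s^s$, since
$$1+\sum_{j=1}^{s-1}\binom sj j^j\le1+\sum_{j=1}^{s-1}\binom sj(s-1)^j\le s^s .$$
Dividing by $p_s$ completes the proof. ∎

*Proof of Theorem D.1.* For Part 1, let the requester simulate the shuffler and $C$ clients that all hold $i$. It sends the view and receives at most $C\ell$ bits. Lemma D.2 gives $C\ell\ge n/25$.

For Part 2, let the requester be one client, which sends $V\sim\mu_{i,K}$. The responder removes the symbols $\bot$ and simulates the shuffler, the server, and $C-1$ further clients with index 1. It returns the requester's answers, which have at most $\ell<n/25$ bits. By Lemma D.2, some $i$ satisfies $\mathrm{TV}(\mu_{i,K},\mu_{1,K})>1/8$. Lemma D.3 then gives $\delta(eCK)^K>1/8$. ∎

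**Connection to Local Decoding.** The last result adapts the link between PIR and codes from [KT00]. It indicates why the factor $n^{o(1)}$ in Theorem 1.2 may be hard to remove.

**Proposition D.4.** *A perfectly correct $(C,1/2)$-secure protocol with download $\ell$ yields a binary code that encodes at least $n/2$ bits into at most $C\ell$ bits. Each message bit can be recovered from each of $C$ disjoint sets of at most $\ell$ positions.*

*Proof.* For each $i$, a sample from $\mathrm{View}(1,\dots,1)$ lies in the support of $\mathrm{View}(i,\dots,i)$ with probability at least $1/2$. By averaging, some view $v$ has this property for every $i$ in a set $J$ of size at least $n/2$.

Fix the server's coins, set $x$ to zero outside $J$, and encode $x$ by the answers to $v$. For $i\in J$, fix client coins and a permutation that produce $v$ when all indices equal $i$. The $C$ clients then read disjoint parts of the codeword, and each of them outputs $x_i$. ∎

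Reading a random one of these sets decodes with probability at least $2/3$ despite $C/3$ corrupted positions. With $C=n\cdot\mathrm{polylog}(n)$ and $\ell=\mathrm{polylog}(n)$, the code would have near-linear length and polylogarithmic locality, and would tolerate a $1/\mathrm{polylog}(n)$ fraction of errors. For comparison, the high-rate codes of [KMRS17] make $2^{O(\sqrt{\log n\log\log n})}$ queries.

## E Related Work

### E.1 Private Information Retrieval

**Shuffle Model.** The protocol of [IKLM24] composes two layers of multi-server PIR. Its authors suggested using Reed–Muller schemes in both layers as a route to negligible error and polylogarithmic communication. We reach these goals with one layer and a blanket, and we make no claim about their particular candidate.

The protocols of [IKOS06] and of Gascón et al. [GIK+24] are computationally secure. The latter rely on learning parity with noise or on related conjectures. Theorem D.1 does not apply to either.

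**Standard Models.** Lin, Mook and Wichs [LMW23] obtain polylogarithmic online cost and $n^{1+\gamma}$ storage under Ring-LWE, even for a lone client. Theorem 1.1 achieves this efficiency unconditionally, given anonymity among $n^{1+\gamma}$ clients.

Ball, Podolskii and Prior [BPP26] recently gave two-server PIR with communication $2^{O((\log\log n)^2)}$. That result does not by itself answer our question. To obtain negligible error from polynomially many clients, our compiler needs $O(\log n)$-bit queries and an unbounded privacy threshold.

### E.2 Blankets and Anonymous Messages

**Privacy Blankets.** Balle, Bell, Gascón and Nissim [BBGN19] introduced the term for the input-independent part of shuffled reports. They analyzed one report hidden among independent blanket samples. The item blanket with target-length padding is due to [KLW25], who use it to hide support differences between neighboring histograms. Lemma 4.3 handles several correlated items at once, using Hoeffding's orthogonal decomposition [Hoe48].

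**Message Complexity.** For secure summation over a field of size polynomial in $C$, the optimal number of anonymous messages is $\Theta(1+\kappa/\log C)$ when $\kappa\le\mathrm{poly}(C)$ [GMPV20, BBGN20]. Theorems C.1 and D.1 show that the same bound governs single-server PIR throughout the range of Theorem C.1.
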